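# The Exact Phase Transition for Sketching Sparse Matrices and Tensors

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $\ell_1$ recovery of a sparse matrix $X$ from a sketch $Y=AXB^T$ with Gaussian $A$ and $B$. More generally, we study recovery of a sparse tensor of any fixed order from a Kronecker product of Gaussian matrices.

The main result locates the phase transition, including its constant, at sublinear sparsity. Each type of slice of the signal (rows, columns, planes, the whole array) has its own Donoho–Tanner threshold. When one type is critical and the others have slack, recovery succeeds above the critical threshold and fails below it. The support and signs are deterministic. For a $p\times p$ matrix with $d\le p^{1-\gamma}$ non-zeros in each row and column, the transition occurs at sketch dimension $m=\sqrt{2dp\log(p/d)}$. To leading order, the tensor product structure therefore costs no additional measurements.

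We also find the exact transition for covariance sketching, where $A=B$, and the optimal order of the trade-off between sketch dimension and sample size.

## 1 Introduction

For an unstructured Gaussian sensing matrix, the limit of sparse recovery is known precisely. A $k$-sparse vector in $\mathbb R^N$, with $k\ll N$, is recovered from $M$ measurements by $\ell_1$ minimization when $M$ exceeds about $2k\log(N/M)$, and not otherwise [11, 8, 1]. Many acquisition mechanisms cannot realize such a matrix, because they act on each axis of the signal separately.

- **Covariance matrices.** Compressing a random vector by $A$ changes its covariance $\Sigma$ into $A\Sigma A^T$.
- **Multi-dimensional signals.** Separable imaging systems apply a small matrix along each spatial, spectral or temporal axis [12].

Dasarathy, Shah, Bhaskar and Nowak [10] showed that such sketches can work well when the non-zeros are spread out. They call a $p\times p$ matrix *$d$-distributed sparse* if each row and column has at most $d$ non-zeros. They recover such a matrix from an $m\times m$ sketch with random binary factors and $m=O(\sqrt{dp}\log p)$. Their experiments show a sharp transition. They leave open the correct scaling for rectangular matrices, for tensors and for large $d$, as well as the sample complexity of covariance sketching. We address these questions for Gaussian factors.

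### 1.1 Problem Setup and Main Results

Fix $q\ge1$. Let $X\in\mathbb R^{p_1\times\cdots\times p_q}$ be deterministic, with support $\Omega$. Let $A_j\in\mathbb R^{m_j\times p_j}$ be independent matrices with independent $N(0,1/m_j)$ entries. Identifying tensors with vectors, put $\Phi=A_1\otimes\cdots\otimes A_q$ and consider
$$
\text{minimize }\|\tilde X\|_1\quad\text{subject to}\quad\Phi\tilde X=\Phi X.\tag{P$_1$}
$$

For $I\subseteq[q]$, an *$I$-slice* is a set of indices obtained by varying the coordinates in $I$ and fixing the others. Define
$$
p_I=\prod_{j\in I}p_j,\qquad m_I=\prod_{j\in I}m_j,\qquad k_I=\max_{I\text{-slices }F}|\Omega\cap F|,\qquad\lambda_I=\frac{k_I}{m_I}.
$$
We call $\lambda_I$ the *$I$-load* of $\Omega$, and set $k_\emptyset=m_\emptyset=\lambda_\emptyset=1$.

We consider sequences of problems with $N=p_{[q]}\to\infty$, and write $\ell=\log N$. A quantity is *negligible* if it is $O(\ell^{-c})$ for every $c$; any negative power of $N$ is an example. We write *whp* for "with probability tending to one". We assume that, for a fixed $\gamma>0$ and every $j$,
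$$
1/m_j\text{ is negligible}\qquad\text{and}\qquad\log(p_j/m_j)\ge\ell^\gamma.\tag{1}
$$

**Theorem 1.** *Assume (1). Fix $\epsilon\in(0,1)$ and a nonempty $J\subseteq[q]$, and put $L=\log(p_J/m_J)$. Suppose that $\lambda_I$ is negligible for every nonempty $I\ne J$.*

*(a) If $m_J\ge(2+\epsilon)k_JL$, then whp $X$ is the unique solution of (P$_1$).*

*(b) If $m_J\le(2-\epsilon)k_JL$, then whp $X$ is not a solution of (P$_1$).*

**Corollary 1.** *Let $X\in\mathbb R^{p\times p}$ be $d$-distributed sparse with $d\le p^{1-\gamma}$. Let $A,B$ be independent $m\times p$ Gaussian matrices, and put*
$$
m_*=\sqrt{2dp\log(p/d)}.
$$
*If $m\ge(1+\epsilon)m_*$, then (P$_1$) recovers $X$ from $AXB^T$ whp. If $m\le(1-\epsilon)m_*$ and $X$ has $dp$ non-zeros, then it fails whp.*

*Proof.* Adding rows can only help, so we may assume $m=(1\pm\epsilon+o(1))m_*$. Then $d/m$ is negligible and $\log(p^2/m^2)\sim\log(p/d)$. Apply Theorem 1 with $J=\{1,2\}$. ∎

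Three features of Theorem 1 deserve comment.

1. For $J=[q]$, the threshold is that of an unstructured Gaussian matrix with the same number of rows.
2. The operator uses very little randomness. When the $p_j$ are equal, it is determined by at most $qN^{2/q}$ numbers, which can be far fewer than the non-zeros of $X$.
3. As in [10], the guarantee is for each fixed signal. The support and signs may be highly structured.

### 1.2 The Rectangular Case and Higher Dimensional Signals

Consider a $p_1\times p_2$ matrix with $k$ non-zeros, whose fullest column and row have $d_c$ and $d_r$ non-zeros. Theorem 1 gives three thresholds:
$$
m_1=2d_c\log\frac{p_1}{m_1},\qquad m_2=2d_r\log\frac{p_2}{m_2},\qquad m_1m_2=2k\log\frac{p_1p_2}{m_1m_2}.
$$
Each is exact when the other two loads are negligible. In order $q$ there are $2^q-1$ thresholds.

The next result complements this. Every slice condition is necessary up to a constant, whatever the other loads are. However, the slack in Theorem 1 cannot be omitted.

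**Proposition 1.** *Assume (1).*

*(a) There is a constant $C_q$ such that (P$_1$) fails whp if $\lambda_I\log(p_I/m_I)\ge C_q$ for some nonempty $I$.*

*(b) For $q=3$ there are problems in which $\lambda_I\log(p_I/m_I)\to0$ for every nonempty $I$, and yet (P$_1$) fails whp.*

The proof is in Appendix D.

### 1.3 Applications

#### 1.3.1 Covariance Sketching

Here one $m\times p$ Gaussian matrix $A$ acts on both sides, so $\Phi=A\otimes A$ and $N=p^2$.

**Theorem 2.** *Let $\Sigma$ be symmetric and $d$-distributed sparse, with positive diagonal and $k\ge p$ non-zero off-diagonal entries. Suppose that $d/m$ is negligible and $\log(p/m)\ge\ell^\gamma$. Put $L=\log(p^2/m^2)$. Then (P$_1$) recovers $\Sigma$ from $A\Sigma A^T$ whp if $m^2\ge(2+\epsilon)kL$, and fails whp if $m^2\le(2-\epsilon)kL$.*

The diagonal does not contribute to the threshold. The theorem also applies to adjacency matrices of graphs with all self loops.

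Now suppose that we observe only $A\xi^{(1)},\dots,A\xi^{(n)}$, where the $\xi^{(t)}$ are independent $N(0,\Sigma)$ vectors.

**Theorem 3.** *Let $d\ge2$, $m\le p$ and $0<\rho\le1/2$. Consider $d$-distributed sparse covariances with $\|\Sigma\|_{\rm op}\le2$ whose non-zero entries have magnitude at least $\rho$. Put*
$$
n_*=(p/m)^2\rho^{-2}\log p.
$$
*There are absolute constants $C,c>0$ with the following properties.*

*(a) If $dp/m^2$ is negligible and $n\ge Cn_*$, then a Gaussian sketch followed by the Lasso recovers the signed support of each such $\Sigma$ whp.*

*(b) If $n\le cn_*$ and $p$ is large, then for every $m\times p$ sketching matrix and every estimator, the support of some such $\Sigma$ is missed with probability at least $1/2$.*

Both theorems are proved in Appendix C.

#### 1.3.2 Multidimensional Signal Processing

Let all $p_j$ be equal, and likewise all $m_j$. Choose a uniformly random support of size $k=\lceil N^\alpha\rceil$, where $0<\alpha<1$, and put arbitrary non-zero values on it. Chernoff's bound gives $k_I\le2kp_I/N+\ell^2$ whp. If $m_{[q]}\ge k$, all loads with $I\ne[q]$ are therefore negligible, because $\alpha+\beta-1<\alpha\beta$ for $\beta=|I|/q<1$. Thus a separable system with any fixed number of axes has its transition at $(2+o(1))k\log(N/k)$ measurements.

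### 1.4 Related Work and Obstacles to Common Approaches

The restricted isometry constants of a Kronecker product are no better than those of its worst factor [12, 18]. Hierarchical restricted isometries [23] allow more non-zeros, but confine them to few columns. Gaussian width arguments [8, 1] require a uniformly random kernel. The lack of randomness also obstructs union bounds: shrinking an entire factor by half has probability $e^{-O(m_jp_j)}$, which can be much larger than $e^{-|\Omega|}$.

Universality has been proved for matrices with independent entries [22]. It has also been proved for regularized regression with independent signal entries and an independent sign on every column [13]. Neither setting includes ours. Monajemi and Donoho [19] study transitions for block diagonal operators.

For covariances, Chen, Chi and Goldsmith [9] obtain the optimal order of measurements using independent quadratic samples. Azizyan, Krishnamurthy and Singh [2] identified the factor $(p/m)^2$ for unstructured covariances, with a new projection for each sample. Theorem 3(a) uses a single projection.

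Our recovery proof constructs a dual certificate [15]. Even for unstructured matrices, the least squares certificate needs about $2k\log N$ measurements [6], which is twice the true threshold when $k=\sqrt N$. We let a first certificate violate its constraints, show that the violations are sparse in every slice, and repair them with a few reserved rows. Repairing an exceptional set goes back to Candès and Tao [7], and using fresh batches is Gross's golfing scheme [16]. We also use random signs as in [24], and iterated Khintchine inequalities as in [17, 3]. Lemma 2 below is a form of the principle that a Gaussian chaos with small contractions is nearly normal [20].

## 2 Preliminaries and Notation

The norms $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are entrywise. For a tensor $T$ and a set $K$ of modes, $T_K$ is the flattening whose rows are indexed by the modes in $K$. We write $\Phi_e$ for a column of $\Phi$, and $\Phi_\Omega$ for the submatrix of columns in $\Omega$. Constants may depend on $q,\gamma,\epsilon$.

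An event holds *with overwhelming probability* (wop) if it fails with probability $O(e^{-\ell^c})$ for every $c$. All estimates are uniform over the indices and tensors to which they are applied.

We use hypercontractivity [21, Chapters 9 and 11]. A polynomial $P$ of degree at most $r$ in independent Gaussians or signs satisfies
$$
\mathbb P\big(|P|>t\|P\|_{L^2}\big)\le C_r\exp(-c_rt^{2/r}).\tag{2}
$$
In particular, a polynomial of bounded degree with negligible $L^2$ norm is negligible wop.

### 2.1 Light Sets and Flat Tensors

Put $E_j=A_j^TA_j-\mathrm{Id}$. Let $E_I$ act as $E_j$ in each mode $j\in I$, and as the identity in the other modes. Then
$$
\Phi^T\Phi-\mathrm{Id}=\sum_{I\ne\emptyset}E_I.
$$
Call a set *light* if its $I$-load is negligible for every nonempty $I$.

**Lemma 1.** *Let $R$ be fixed, and let $R_{e,I}$ be its restriction to the $I$-slice through $e$. Then*
$$
\mathbb E(E_IR)_e^2\le2^{|I|}\|R_{e,I}\|_2^2/m_I.
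$$
*Hence, if $\|R\|_\infty\le\ell^{O(1)}$ and the support of $R$ has negligible $I$-load, then $\|E_IR\|_\infty$ is negligible wop. If the support is light, the same holds for $\|\Phi^T\Phi R-R\|_\infty$.*

*Proof.* Each row of $E_j$ is centered and has covariance at most $(2/m_j)\mathrm{Id}$. Independence of the modes gives the inequality. The rest follows from (2) and a union bound. ∎

Call $T$ *flat* if $\|T_K\|_{\rm op}$ is negligible for every nonempty proper set $K$ of its modes.

**Lemma 2.** *Let $T$ be a flat tensor of order at most $q$. Contract all modes except mode $j$ with independent standard Gaussian vectors $g_i$, obtaining a vector $y$. Then $\|y\|_2-\|T\|_2$ is negligible wop.*

*Proof.* Assume $T\ne0$. Summing over nonempty sets $K$ of modes not containing $j$,
$$
\|y\|_2^2-\|T\|_2^2=\sum_K\Big\langle T_KT_K^T,\ \bigotimes_{i\in K}(g_ig_i^T-\mathrm{Id})\Big\rangle.
$$
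The second moment of a term is at most $2^{|K|}\|T_KT_K^T\|_2^2\le2^q\|T_K\|_{\rm op}^2\|T\|_2^2$. Divide by $\|T\|_2$, apply (2), and use $|a-b|\le|a^2-b^2|/b$. ∎

### 2.2 Large Entries and Restricted Spectra

Two further lemmas drive the recovery proof. They are proved in Appendices A and B. The first says that large entries of $\Phi^T\Phi R-R$ are, up to logarithmic factors, no more numerous than the Gaussian tail predicts.

**Lemma 3.** *Suppose that $\lambda_I$ is negligible for all nonempty $I\neq J$, and that $\lambda_J\le\sigma^2$ with $\ell^{-1}\le\sigma\le1$. Fix $R$ supported on $\Omega$ with $\|R\|_\infty\le1$, and put $V=\Phi^T\Phi R-R$. For any fixed subset $F$ of a $J$-slice and any $b\in[0,\ell]$, with probability at least $1-N^{-5}$ for large $N$,*
$$
\#\{e\in F:|V_e|>b\}\le\ell^2\big(1+|F|\exp(-b^2/2\sigma^2)\big).
$$

The second concerns an arbitrary subspace $U$ of tensors, with orthogonal projection $P$. The partial trace over $I$ is $(\mathrm{tr}_IP)_{z,z'}=\sum_iP_{(i,z),(i,z')}$, where $i$ indexes the modes in $I$. For nonempty $I$, define the load
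$$
\lambda_I(U)=\|\mathrm{tr}_IP\|_{\rm op}/m_I,
$$
and put $\lambda_\emptyset(U)=1$. These loads increase with $U$. For $U=\mathbb R^\Omega$ they are the loads of $\Omega$.

**Lemma 4.** *For every nonempty $I$ and every integer $s\ge1$,*
$$
\mathbb E\,\mathrm{tr}(PE_IP)^{2s}\le\dim U\cdot\big((8s)^{|I|}\eta_I\big)^{2s},\qquad
\eta_I=\max_{K,K'\subseteq I}\frac{\sqrt{\lambda_K(U)\lambda_{K'}(U)}}{m_{I\setminus(K\cup K')}}.
$$
*In particular, taking $s=\lceil\ell\rceil$ gives $\|PE_IP\|_{\rm op}\le C\ell^q\eta_I$ whp.*

## 3 Proofs of Main Results

### 3.1 Proof of Theorem 1(a)

A *batch* is formed by taking $\lfloor\alpha m_j\rfloor$ rows from each $A_j$, for a constant $\alpha>0$, renormalizing them, and forming the Kronecker product. Its row space lies in that of $\Phi$. Batches with disjoint rows in every mode are independent. Passing to a batch multiplies loads by at most $\alpha^{-q}+o(1)$, so negligible loads stay negligible.

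Throughout this subsection the hypotheses of Theorem 1(a) hold. In particular, $\lambda_J=O(1/L)$ and $\ell^\gamma\le L\le\ell$.

**Proposition 2 (Approximate interpolation).** *Let $\Phi^{(1)},\Phi^{(2)}$ be disjoint batches. Suppose that the $J$-load of $\Omega$ for $\Phi^{(1)}$ is at most $\kappa/L$, and let $b>\sqrt{2\kappa}$, where $\kappa$ and $b$ are constants. Fix $R$ supported on $\Omega$ with $\|R\|_\infty\le1$. Then whp the sum of the two row spaces contains a tensor $Z$ with*
$$
|Z_e-R_e|\le2L^{-1/4}\quad(e\in\Omega),\qquad|Z_e|\le b+o(1)\quad(e\notin\Omega).
$$

*Proof.* Put $V=\Phi^{(1)T}\Phi^{(1)}R-R$ and
$$
\Omega_1=\{e\in\Omega:|V_e|>L^{-1/4}\},\qquad\Omega_2=\{e\notin\Omega:|V_e|>b\}.
$$
We show that both sets are light whp. We use Lemma 3 with $\sigma^2=\kappa/L$, and a union bound over the at most $2^qN$ slices.

Since $\Omega_1\subseteq\Omega$, only its $J$-load needs checking. This is at most $\ell^2(1/m_J+\lambda_Je^{-\sqrt L/2\kappa})$, which is negligible.

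For $\Omega_2$, first take a nonempty $I\subseteq J$. Write $b^2/2\kappa=1+c$ with $c>0$. Since $p_Ie^{-L}\le m_I$, the $I$-load of $\Omega_2$ is at most $\ell^2(1/m_I+e^{-cL})$, which is negligible.

Now take $I\not\subseteq J$. Call a $J$-slice *heavy* if it contains more than $m_J\ell^{-6q}$ points of $\Omega$. Outside heavy slices, Lemma 1 gives $\|V_e\|_{L^2}\le C\ell^{-3q}$. By (2), whp $\Omega_2$ lies entirely in heavy slices.

An $I$-slice is contained in an $(I\cup J)$-slice, so it meets at most $\ell^{6q}k_{I\cup J}/m_J$ heavy slices. Each intersection is an $(I\cap J)$-slice. It contains at most $m_{I\cap J}$ points of $\Omega_2$, by the previous case or trivially if $I\cap J=\emptyset$. The $I$-load of $\Omega_2$ is therefore at most
$$
\ell^{6q}\,\frac{k_{I\cup J}\,m_{I\cap J}}{m_Jm_I}=\ell^{6q}\lambda_{I\cup J}.
$$
This is negligible because $I\cup J\ne J$.

Let $R'$ be the restriction of $V$ to $\Omega_1\cup\Omega_2$. By Lemma 1 and (2), $\|R'\|_\infty\le\ell^{2q}$ whp. Set
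$$
Z=\Phi^{(1)T}\Phi^{(1)}R-\Phi^{(2)T}\Phi^{(2)}R'.
$$
Conditionally on the first batch, Lemma 1 shows that $Z$ differs from $R+(V-R')$ by a uniformly negligible amount wop. ∎

Next we interpolate exactly. Lemma 4 loses too many logarithms to do this directly. We first show that a batch has few small singular directions, and then treat those directions with a second batch.

**Proposition 3 (Exact interpolation).** *Let $\Psi$ be obtained by stacking two disjoint batches $\Phi^{(1)},\Phi^{(2)}$. Fix $R$ supported on $\Omega$. Then whp $\Psi_\Omega$ is injective, and the row space of $\Psi$ contains a tensor $Z$ that equals $R$ on $\Omega$ and satisfies $\|Z\|_\infty\le4\ell^{2q}\|R\|_\infty$.*

*Proof.* Consider Lemma 4 for any subspace of $\mathbb R^\Omega$. A term in the definition of $\eta_I$ is negligible unless $K,K'\in\{\emptyset,J\}$ and $K\cup K'=I$. Hence
$$
\eta_I\text{ is negligible for }I\ne J,\qquad\eta_J=O(L^{-1/2}).\tag{3}
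$$

*Step 1: few small directions.* In this step $A_j$, $m_j$ and $E_I$ refer to the first batch. Let $G$ be the compression of $\sum_{I\subseteq J}E_I$ to $\mathbb R^\Omega$, where $E_\emptyset=\mathrm{Id}$. By (3), whp $G$ is within negligible operator norm of $\Phi_\Omega^{(1)T}\Phi_\Omega^{(1)}$.

The matrix $G$ is block diagonal over the $J$-slices. Its block $G_z$ is the Gram matrix of the columns of $\bigotimes_{j\in J}A_j$ indexed by the points of $\Omega$ in slice $z$. Let $D_z$ count the eigenvalues of $G_z$ below $1/2$. For each fixed $s$, Lemma 4 and (3) give
$$
\mathbb ED_z\le4^s\,\mathbb E\,\mathrm{tr}(G_z-\mathrm{Id})^{2s}\le C_sk_JL^{-s}.
$$
Thus $\mathbb ED_z/m_J$ is negligible.

Changing one row of $A_j$ changes $G_z$ by a matrix of rank at most $2m_J/m_j$, and so changes $D_z$ by at most that amount. The bounded differences inequality [4] yields
$$
\mathbb P(D_z>\mathbb ED_z+tm_J)\le\exp\big(-t^2\min_jm_j/2q\big).
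$$
Hence $\max_zD_z/m_J$ is negligible wop.

*Step 2: the second batch.* Let $U$ be the span of the eigenvectors of $G$ with eigenvalue below $1/2$. Its $J$-load is $\max_zD_z/m_J$, and its other loads are at most those of $\Omega$. So all its loads are negligible. Conditionally on the first batch, Lemma 4 gives whp
$$
\|\Phi^{(2)}u\|_2\ge\tfrac12\|u\|_2\quad(u\in U),\qquad\|\Phi^{(2)}_\Omega\|_{\rm op}\le C\ell^{q/2}.
$$
Write a unit vector $x\in\mathbb R^\Omega$ as $u+v$, with $u\in U$ and $v\perp U$. If $\|v\|_2<\ell^{-q}$, then $\|\Phi^{(2)}x\|_2\ge1/2-o(1)$. Otherwise $x^TGx\ge\ell^{-2q}/2$, and so $\|\Phi^{(1)}x\|_2\ge\ell^{-q}/2$. Therefore $\sigma_{\min}(\Psi_\Omega)\ge\ell^{-q}/2$ whp.

*Step 3: signs.* Take $Z=\Psi^T\Psi_\Omega(\Psi_\Omega^T\Psi_\Omega)^{-1}R$. Then $Z_e=\langle c_e,R\rangle$ with $c_e=\Psi_\Omega^+\Psi_e$. Whp all columns of $\Psi$ have norm at most $2$, so $\|c_e\|_2\le4\ell^q$ for every $e$.

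Multiply column $i$ of the $j$th factor by an independent random sign $\zeta_{j,i}$. This preserves the law of $\Psi$. With $\zeta_f=\prod_j\zeta_{j,f_j}$, it changes $Z_e$ into
$$
\zeta_e\sum_{f\in\Omega}(c_e)_fR_f\zeta_f.
$$
Given the original $\Psi$, the sum is a polynomial of degree $q$ in the signs, with $L^2$ norm at most $\|c_e\|_2\|R\|_\infty$. Apply (2) with $t=\ell^q$, and take a union bound over $e$. ∎

*Proof of Theorem 1(a).* Let $S=\mathrm{sign}(X)$. Take a first batch with $\alpha<1$ so close to $1$ that its $J$-load is at most $\kappa/L$ for a constant $\kappa<1/2$. Fix $b\in(\sqrt{2\kappa},1)$ and an integer $r>8q/\gamma$. Divide the remaining rows into $2r+1$ equal batches.

Apply Proposition 2 to $S$, using the first batch and one small batch. Then apply it $r-1$ more times to the rescaled residual on $\Omega$, each time with two fresh batches and larger constants in place of $\kappa$ and $b$. After $t$ applications, the residual has sup norm at most $(2L^{-1/4})^t$. The applications after the first contribute $O(L^{-1/4})$ off $\Omega$.

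Remove the final residual with Proposition 3 and the last two batches. This contributes $O(\ell^{2q}L^{-r/4})=o(1)$.

We obtain $Z$ in the row space of $\Phi$ with $Z=S$ on $\Omega$ and $|Z_e|\le b+o(1)<1$ elsewhere. Moreover, $\Phi_\Omega$ is injective. Every non-zero $H\in\ker\Phi$ therefore has a non-zero entry off $\Omega$. Since $\langle Z,H\rangle=0$,
$$
\|X+H\|_1-\|X\|_1\ge\sum_{e\notin\Omega}\big(|H_e|-Z_eH_e\big)>0.\qquad∎
$$

### 3.2 Proof of Theorem 1(b)

Choose a $J$-slice containing $k=k_J$ points of $\Omega$. A kernel vector of $\bigotimes_{j\in J}A_j$, placed in that slice, is a kernel vector of $\Phi$. We may thus work inside the slice and assume $J=[q]$, keeping the original values of $N$ and $\ell$. Write $M=m_J$.

We will represent a target by averaging the columns most correlated with it.

**Proposition 4 (Cheap representation).** *Fix sets $P_j\subseteq[p_j]$ of size $n_j=\lceil p_j/\ell\rceil$. Let $W\in\mathbb R^{m_1\times\cdots\times m_q}$ be a fixed flat tensor with $\|W\|_2=1$. Whp there is $X'$ supported on $\prod_jP_j$ such that*
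$$
\Phi X'=W,\qquad\|X'\|_1\le(1+o(1))\sqrt{M/2L}.
$$

*Proof.* Put $n=\prod_jn_j$. For $e\in\prod_jP_j$, let $\psi_e=\sqrt M\,\Phi_e$. This is a tensor product $g_1\otimes\cdots\otimes g_q$ of standard Gaussian vectors. Let $\varphi$ be the standard normal density, and define $\tau>0$ by $\varphi(\tau)=\ell^3M/n$. Then $\tau^2\sim2L$. Set
$$
H_e=\frac{\mathbf 1\{\langle W,\psi_e\rangle>\tau\}}{\varphi(\tau)}\,\psi_e,\qquad\bar H=\frac1n\sum_eH_e.
$$

Fix $e$ and a mode $j$. Let $g_{-j}=\bigotimes_{i\ne j}g_i$, and let $y$ be the contraction of $W$ with $g_{-j}$. Integrating over $g_j$ gives
$$
\mathbb E[H_e\mid(g_i)_{i\ne j}]=\chi\;y\otimes g_{-j},\qquad\chi=\frac{\varphi(\tau/\|y\|_2)}{\|y\|_2\,\varphi(\tau)}.
$$
By Lemma 2, $\chi-1$ is negligible wop. Also $0\le\chi\le N$ always. Hence every fixed moment of $\chi-1$ is negligible. Every fixed moment of $\|y\|_2$ is bounded.

*The mean.* We have $\mathbb E[y\otimes g_{-j}]=W$, and the coordinates of $g_{-j}$ are orthonormal in $L^2$. Bessel's inequality gives
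$$
\|\mathbb EH_e-W\|_2^2\le\mathbb E\big[(\chi-1)^2\|y\|_2^2\big],
$$
which is negligible.

*The variance.* Suppose that $e$ and $e'$ agree exactly in the modes of $K$. Such pairs form a fraction at most $1/n_K$ of all pairs, where $n_K=\prod_{i\in K}n_i$. They satisfy
$$
\mathbb E\langle H_e,H_{e'}\rangle=\mathbb E\big\|\mathbb E[H_e\mid(g_i)_{i\in K}]\big\|_2^2.
$$
For $K=\emptyset$ the two terms are independent. For a nonempty proper $K$, choose $j\notin K$. The conditional Bessel inequality bounds the right side by
$$
\mathbb E\Big[\chi^2\|y\|_2^2\prod_{i\in K}\|g_i\|_2^2\Big]\le Cm_K.
$$
For $K=[q]$, the Gaussian tail bound gives
$$
\mathbb P(\langle W,\psi_e\rangle>\tau)\le\varphi(\tau)\,\mathbb E[\chi\|y\|_2^2]/\tau\le\varphi(\tau).
$$
Since $\|\psi_e\|_2^2\le2M$ wop, it follows that $\mathbb E\|H_e\|_2^2\le CM/\varphi(\tau)$.

Each $m_K/n_K$ is negligible by (1), and $M/(n\varphi(\tau))=\ell^{-3}$. Thus $\mathbb E\|\bar H-W\|_2^2=O(\ell^{-3})$, and $\|\bar H-W\|_2\le1/\ell$ whp.

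*The cost.* The coefficients of $\bar H$ in the vectors $\psi_e$ are nonnegative. Their sum is at most $\langle W,\bar H\rangle/\tau\le(1+1/\ell)/\tau$.

The matrix with columns $\psi_e$ is a Kronecker product of wide Gaussian matrices. Whp its least singular value is at least $2^{-q}\sqrt n$. Least squares then represents $W-\bar H$ with $n$ coefficients whose $\ell_1$ norm is at most $2^q/\ell=o(1/\tau)$. Add the two representations and multiply the coefficients by $\sqrt M$. ∎

*Proof of Theorem 1(b).* Let $P_j$ consist of the $n_j$ values of the $j$th coordinate that occur least often in $\Omega$. Obtain $S^\circ$ from $\mathrm{sign}(X)$ by deleting all entries $e$ with $e_j\in P_j$ for some $j$. It has $k^\circ\ge(1-2q/\ell)k$ non-zeros. The tensor $W^\circ=\Phi S^\circ$ is independent of the columns indexed by the sets $P_j$.

Applying $A_j$ to a fixed tensor preserves its squared norm in expectation, with relative variance at most $2/m_j$. Hence $\|W^\circ\|_2^2=(1+o(1))k$ whp.

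To check flatness, expand $\mathbb E\,\mathrm{tr}(W^\circ_KW_K^{\circ T})^2$ using
$$
\mathbb E\,(A_j^TA_j)_{ab}(A_j^TA_j)_{cd}=\delta_{ab}\delta_{cd}+(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})/m_j.
$$
The leading term is $\mathrm{tr}(S^\circ_KS_K^{\circ T})^2$. Every other term is a contraction of four copies of $S^\circ$, of size at most $k^2$ by Cauchy–Schwarz, multiplied by at least one factor $1/m_j$. Bounding an operator norm by row and column sums gives $\|S^\circ_K\|_{\rm op}^2\le k_Kk_{J\setminus K}$. Consequently, for nonempty proper $K$,
$$
\frac{\mathbb E\|W^\circ_K\|_{\rm op}^4}{k^2}\le\frac{\lambda_K\lambda_{J\setminus K}}{\lambda_J}+\frac{3^q}{\min_jm_j}.\tag{4}
$$
This is negligible because $\lambda_J\ge1/(2\ell)$. So $W^\circ/\|W^\circ\|_2$ is flat whp.

Proposition 4 now supplies $X'$ with $\Phi X'=\Phi S^\circ$ and
$$
\|X'\|_1\le(1+o(1))\sqrt{kM/2L}\le(1+o(1))\,k\sqrt{1-\epsilon/2}<k^\circ.
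$$
For small $t>0$, the tensor $X-tS^\circ+tX'$ is feasible. Its $\ell_1$ norm is at most $\|X\|_1-tk^\circ+t\|X'\|_1<\|X\|_1$. ∎

## 4 Conclusions

When one type of slice is critical, a Gaussian Kronecker sketch has the same $\ell_1$ phase transition as an unstructured Gaussian sketch of that slice. This holds in every fixed order and for deterministic signals.

We have not determined the exact boundary when several types of slice are critical together. Proposition 1(b) shows that the individual thresholds do not describe it. Our results also leave open linear sparsity, non-Gaussian factors, and the sharp threshold for recovering all signals with a single sketch.

## Appendix A: Proof of Lemma 3

Put $s=\lceil\ell\rceil$ and $\pi=\exp(-b^2/2\sigma^2)$. We claim that, for distinct $e^1,\dots,e^s\in F$ and any signs $\varepsilon_t$,
$$
\mathbb P\Big(\sum_t\varepsilon_tV_{e^t}>sb\Big)\le2\pi^s.\tag{5}
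$$

By Lemma 1, replacing $V$ by $E_JR$ causes a negligible error wop. We may then work within the $J$-slice containing $F$.

For $j\in J$, let $U_j=\{e^1_j,\dots,e^s_j\}$. Obtain $R^\circ$ from $R$ by deleting all entries $f$ with $f_j\in U_j$ for some $j\in J$. At most $s\sum_{j\in J}k_{J\setminus\{j\}}$ non-zeros are deleted, and this number divided by $m_J$ is negligible. By Lemma 1 and (2), replacing $R$ by $R^\circ$ also causes a negligible error wop.

Write $a_{j,i}$ for column $i$ of $A_j$. What remains is
$$
\sum_t\varepsilon_t\sum_fR^\circ_f\prod_{j\in J}\langle a_{j,e_j^t},a_{j,f_j}\rangle.\tag{6}
$$
Condition on the columns indexed by the sets $U_j$. Their Gram matrices $\Gamma_j$ are within negligible operator norm of the identity wop. The matrix $(\langle a_{j,u},a_{j,i}\rangle)_{u\in U_j,\,i\notin U_j}$ has conditional law $\Gamma_j^{1/2}G_j/\sqrt{m_j}$, where the $G_j$ are independent standard Gaussian matrices.

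Thus (6) is a multilinear form in the $G_j$ with coefficient tensor
$$
T=\frac{\Theta\otimes R^\circ}{\sqrt{m_J}},\qquad\Theta=\Big(\bigotimes_{j\in J}\Gamma_j^{1/2}\Big)\sum_t\varepsilon_t\delta_{e^t}.
$$
Here $\delta_e$ is a coordinate tensor, and mode $j$ of $T$ is indexed by pairs $(u,i)$. Since the $e^t$ are distinct, $\|\Theta\|_2-\sqrt s$ is negligible. Hence $\|T\|_2$ is at most $\sigma\sqrt s$ plus a negligible term. For nonempty $K\subsetneq J$, the row and column sum bound gives
$$
\|T_K\|_{\rm op}\le\|\Theta\|_2\sqrt{k_Kk_{J\setminus K}/m_J}=\|\Theta\|_2\sqrt{\lambda_K\lambda_{J\setminus K}}.
$$
So $T$ is flat.

Given all but one of the $G_j$, (6) is a centered Gaussian. By Lemma 2, its standard deviation is at most $\sigma\sqrt s$ plus a negligible term wop. For some negligible $\nu$, the probability in (5) is therefore at most
$$
\exp\Big(-\frac{(sb-\nu)_+^2}{2(\sigma\sqrt s+\nu)^2}\Big)+O(e^{-\ell^7}).
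$$
The first term is $(1+o(1))\pi^s$. The second is $o(\pi^s)$, because $sb^2/2\sigma^2\le\ell^6$. This proves (5).

Let $D=\#\{e\in F:|V_e|>b\}$. Summing (5) over tuples and signs gives
$$
\mathbb E\,D(D-1)\cdots(D-s+1)\le2(2|F|\pi)^s.
$$
For $x=\ell^2(1+|F|\pi)$ we have $x-s\ge x/2$. Hence $\mathbb P(D>x)\le2(4/\ell^2)^s\le N^{-5}$. ∎

## Appendix B: Proof of Lemma 4

Let the columns of $B$ be an orthonormal basis of $U$. We use the norm $(\mathbb E\|\cdot\|_{S_{2s}}^{2s})^{1/2s}$, where $S_{2s}$ denotes the Schatten norm.

Let $A_j'$ be an independent copy of $A_j$. By Jensen's inequality, replacing $E_j$ by $A_j^TA_j-A_j'^TA_j'$ does not decrease the norm. By rotation invariance, this difference has the law of $A_j^TA_j'+A_j'^TA_j$. So the norm of $PE_IP$ is at most $2^{|I|}$ times that of
$$
Y=B^T\Big(\bigotimes_{j\in I}A_j^TA_j'\otimes\mathrm{Id}\Big)B.
$$
In terms of standard Gaussian matrices $G_j,G_j'$,
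$$
Y_{a,b}=\frac1{m_I}\sum_{r,r',i,i',z}\delta_{rr'}B_{(i,z),a}B_{(i',z),b}\prod_{j\in I}(G_j)_{r_ji_j}(G'_j)_{r'_ji'_j}.
$$

The noncommutative Khintchine inequality [5] states that, for independent standard Gaussians $g_t$,
$$
\mathbb E\Big\|\sum_tg_tM_t\Big\|_{S_{2s}}^{2s}\le(2s)^s\Big[\mathrm{tr}\Big(\sum_tM_tM_t^T\Big)^s+\mathrm{tr}\Big(\sum_tM_t^TM_t\Big)^s\Big].
$$
The two traces are the $2s$-th powers of the Schatten norms of the block row and the block column formed by the $M_t$. Apply the inequality successively to the $2|I|$ Gaussian matrices. This gives
$$
\mathbb E\|Y\|_{S_{2s}}^{2s}\le(2s)^{2s|I|}\sum_{\mathcal F}\|\mathcal F\|_{S_{2s}}^{2s}.\tag{7}
$$
The sum runs over the $4^{|I|}$ flattenings of the coefficient array in which the index pair of each Gaussian matrix joins either the row index $a$ or the column index $b$.

Fix $\mathcal F$. Let $K$ be the set of $j$ for which $(r_j,i_j)$ joins $a$. Let $K'$ be the set of $j$ for which $(r'_j,i'_j)$ joins $b$. Then $\mathcal F=m_I^{-1}\mathcal D\otimes\mathcal B$, where $\mathcal D$ comes from $\delta_{rr'}$.

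The indices $r_j$ and $r_j'$ are on the same side exactly when $j\in K\triangle K'$. Hence $\|\mathcal D\|_{\rm op}=\sqrt{m_{K\triangle K'}}$.

Let $B^{(K)}$ be the rearrangement of $B$ with rows $(a,i_K)$ and columns $(i_{I\setminus K},z)$. Then $B^{(K)T}B^{(K)}=\mathrm{tr}_KP$. Up to reordering indices,
$$
\mathcal B=(B^{(K)}\otimes\mathrm{Id})(B^{(K')T}\otimes\mathrm{Id}),
$$
where the identities act on $i'_{I\setminus K'}$ and on $i_{I\setminus K}$, respectively. Since $m_Km_{K'}m_{K\triangle K'}=m_{K\cup K'}^2$, we obtain
$$
\|\mathcal F\|_{\rm op}\le\sqrt{\lambda_K(U)\lambda_{K'}(U)}\;\frac{m_{K\cup K'}}{m_I}\le\eta_I.
$$

All flattenings have the same Frobenius norm, and the one with $K=\emptyset$, $K'=I$ has only $\dim U$ rows. Thus every $\mathcal F$ satisfies $\|\mathcal F\|_2^2\le\dim U\cdot\eta_I^2$, and hence $\|\mathcal F\|_{S_{2s}}^{2s}\le\dim U\cdot\eta_I^{2s}$. Substituting in (7) proves the moment bound. The last assertion of the lemma follows from Markov's inequality and $\dim U\le N$. ∎

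## Appendix C: Proofs of Theorems 2 and 3

### Proof of Theorem 2

*Recovery.* Let $\Omega$ be the support of $\Sigma$, and take $J=\{1,2\}$. Since $|\Omega|\le2k$, we have $\lambda_J=O(1/L)$. Two disjoint sets of rows of $A$ form a batch with independent factors, whose row space lies in that of $A\otimes A$. So only the first, large batch in Section 3.1 needs a replacement.

Write $S=\mathrm{sign}(\Sigma)=\mathrm{Id}+S_0$. Take $h$ disjoint groups of $\mu=\lfloor\alpha m/h\rfloor$ rows, with normalized Gram matrices $\mathrm{Id}+E^{(1)},\dots,\mathrm{Id}+E^{(h)}$. Choose the constants $\alpha<1$ and $h$ so that
$$
\frac{k}{h(h-1)\mu^2}\le\sigma^2:=\frac\kappa L\qquad\text{for a constant }\kappa<\tfrac12.
$$
Define $V$ by
$$
S+V=(\mathrm{Id}+E^{(1)})+\frac1{h(h-1)}\sum_{u\ne v}(\mathrm{Id}+E^{(u)})S_0(\mathrm{Id}+E^{(v)}).
$$
This matrix lies in the row space of $A\otimes A$. By Lemma 1 and (2), wop $V$ is within negligible sup norm of the average of $E^{(u)}S_0E^{(v)}$ over $u\ne v$.

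We verify (5) for $s$ distinct entries above the diagonal. Put $\Theta=\sum_t\varepsilon_t\delta_{e^t}$, and let $U$ be the set of their at most $2s$ coordinates. As in Appendix A, delete the rows and columns in $U$ from $S_0$, obtaining $S^\circ$, and condition on the columns of $A$ in $U$. Up to a negligible error, the sum in (5) has the law of
$$
\frac1{h(h-1)\mu}\sum_{u<v}\big\langle\Gamma_u^{1/2}(\Theta+\Theta^T)\Gamma_v^{1/2},\ G_uS^\circ G_v^T\big\rangle.
$$
Here the $G_u$ are independent standard Gaussian matrices, and each $\Gamma_u-\mathrm{Id}$ is negligible wop.

This is a Gaussian quadratic form $g^TQg$, with $Q$ symmetric and of zero diagonal. Since $\|\Theta+\Theta^T\|_2^2=2s$, its variance $2\|Q\|_2^2$ is at most $s\sigma^2$ plus a negligible term. Also $\|Q\|_{\rm op}=O(sd/m)$ is negligible. The inequality
$$
\mathbb P\big(g^TQg-\mathrm{tr}\,Q>2\|Q\|_2\sqrt t+2\|Q\|_{\rm op}t\big)\le e^{-t}\tag{8}
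$$
(see [4, Example 2.12]) now gives (5).

Thus the conclusion of Lemma 3 holds above the diagonal, and below it by symmetry. On the diagonal it holds with $2\sigma^2$ in place of $\sigma^2$. This suffices because the diagonal lies in $\Omega$, and so contributes only to $\Omega_1$. The proof of Proposition 2 therefore applies to $V$ with some $b<1$, and the rest of Section 3.1 is unchanged.

*Failure.* Split the $2\lceil p/\ell\rceil$ indices of smallest degree into equal sets $P_1,P_2$. Obtain $S^\circ$ from $S_0$ by deleting these rows and columns. It has $k^\circ=(1-o(1))k$ non-zeros. The matrix $W^\circ=AS^\circ A^T$, the columns in $P_1$, and the columns in $P_2$ are mutually independent.

Since $\mathrm{tr}\,S^\circ=0$, we have $\mathbb EW^\circ=0$ and $\mathbb E\|W^\circ\|_2^2=(1+1/m)k^\circ$. The Gaussian Poincaré inequality gives
$$
\mathrm{Var}\,\|W^\circ\|_2\le(4/m)\,\mathbb E\|AS^\circ\|_2^2=4k^\circ/m.
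$$
So $\|W^\circ\|_2^2=(1+o(1))k$ whp. The decoupling argument of Appendix B gives $\mathbb E\|W^\circ\|_{\rm op}^4\le16\,\mathbb E\|AS^\circ A'^T\|_{\rm op}^4$. Hence (4) holds up to a constant. Apply Proposition 4 on $P_1\times P_2$ and conclude as in Section 3.2. ∎

### Proof of Theorem 3

(a) Take two disjoint groups of $\lfloor m/2\rfloor$ rows of $A$, renormalized to give $A_1,A_2$, and let $\Phi=A_1\otimes A_2$. With $\hat\Sigma$ the sample covariance, the data determine
$$
\hat Y=A_1\hat\Sigma A_2^T=\Phi\Sigma+\Xi.
$$
Minimize $\frac12\|\Phi\tilde X-\hat Y\|_2^2+\frac\rho2\|\tilde X\|_1$.

The support $\Omega$ is light. By Lemma 4, $G=\Phi_\Omega^T\Phi_\Omega$ is within negligible operator norm of the identity whp. For $e\notin\Omega$, the polynomial $\sum_{f\in\Omega}\langle\Phi_e,\Phi_f\rangle^2$ has $L^2$ norm $O(\sum_{I\ne\emptyset}\lambda_I)$. By (2), whp $\|\Phi_\Omega^+\Phi_e\|_2$ is negligible for all $e\notin\Omega$.

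Let $S=\mathrm{sign}(\Sigma)$. Apply the sign argument of Proposition 3 to these vectors and to the rows of $G^{-1}-\mathrm{Id}$. Whp,
$$
\max_{e\notin\Omega}|\langle\Phi_\Omega^+\Phi_e,S\rangle|=o(1),\qquad\|G^{-1}S-S\|_\infty=o(1).
$$

Whp $\|A_1\|_{\rm op}\|A_2\|_{\rm op}\le Cp/m$. Condition on $A$, and fix $w$ with $\|w\|_2\le2$. Then $\langle w,\Xi\rangle=\langle A_1^TwA_2,\hat\Sigma-\Sigma\rangle$ is a centered Gaussian quadratic form. By (8), with probability at least $1-N^{-2}$,
$$
|\langle w,\Xi\rangle|\le C\frac pm\Big(\sqrt{\frac\ell n}+\frac\ell n\Big)\le\frac\rho4,
$$
provided the constant in $n\ge Cn_*$ is large. Apply this to the rows of $\Phi_\Omega^+$ and to the vectors $w_e=(\mathrm{Id}-\Phi_\Omega\Phi_\Omega^+)\Phi_e$.

The matrix $\hat X=\Sigma+\Phi_\Omega^+\Xi-\frac\rho2G^{-1}S$, supported on $\Omega$, then has sign $S$. It satisfies $\Phi_\Omega^T(\hat Y-\Phi\hat X)=\frac\rho2S$. For $e\notin\Omega$,
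$$
|\langle\Phi_e,\hat Y-\Phi\hat X\rangle|=\big|\langle w_e,\Xi\rangle+\tfrac\rho2\langle\Phi_\Omega^+\Phi_e,S\rangle\big|<\tfrac\rho2.
$$
These optimality conditions, together with the injectivity of $\Phi_\Omega$, show that $\hat X$ is the unique minimizer.

(b) We may assume that $A$ has orthonormal rows, so its columns satisfy $\sum_i\|a_i\|_2^2\le m$. Choose $i<j$ uniformly, and let $\Sigma$ be the identity with $\rho$ added in positions $(i,j)$ and $(j,i)$. Since $x-\log(1+x)\le x^2$ for $|x|\le1/2$,
$$
\mathrm{KL}\big(N(0,A\Sigma A^T)\,\|\,N(0,\mathrm{Id})\big)\le2\rho^2\|a_i\|_2^2\|a_j\|_2^2.
$$
The mutual information between the pair and the data is therefore at most $2n\rho^2m^2/(p(p-1))$. Fano's inequality for $\binom p2$ hypotheses proves the claim. ∎

## Appendix D: Proof of Proposition 1

We use the $\ell_1$ quotient property of Gaussian matrices [14, Chapter 11]. Under (1), whp every $y\in\mathbb R^{m_j}$ equals $A_jx$ for some $x$ with
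$$
\|x\|_1\le C\sqrt{m_j/\log(p_j/m_j)}\;\|y\|_2.\tag{9}
$$
As in Section 3.2, failure follows once a restriction $S$ of $\mathrm{sign}(X)$ has the same sketch as a tensor of smaller $\ell_1$ norm.

(a) Let $S$ be the sign pattern in a fullest $I$-slice, and put $W=(\bigotimes_{i\in I}A_i)S$. Whp $\|W\|_2\le2\sqrt{k_I}$. Choose $j\in I$ maximizing $p_j/m_j$.

Apply $A_i^+$ to $W$ in every other mode $i\in I$; whp $\|A_i^+\|_{\rm op}\le2\sqrt{m_i/p_i}$. The result has $p_{I\setminus\{j\}}$ fibres in mode $j$. By Cauchy–Schwarz, their norms sum to at most $C\sqrt{k_Im_{I\setminus\{j\}}}$. Applying (9) to each fibre gives a preimage of $W$ with $\ell_1$ norm at most
$$
C\sqrt{k_Im_I/\log(p_I/m_I)}.
$$
This is less than $k_I$ when $C_q$ is large.

(b) Take $p_j=p$, $b=\lceil\sqrt p\rceil$, $n=\lceil\ell^{3/2}\rceil$ and $m_j=m=\lceil b\ell^{17/12}\rceil$. Let $X$ be the indicator of
$$
\{(x,y,z)\in[nb]^3:\ x+y+z\equiv0\pmod n\}.
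$$
For $|I|=1,2,3$, the values of $k_I$ are $b$, $nb^2$ and $n^2b^3$. Hence $\ell\lambda_I=O(\ell^{-1/4})$ for every nonempty $I$.

Fourier expansion writes $X$ as a sum of at most $4n$ real rank-one tensors, each of norm at most $(nb)^{3/2}/n$. Whp the sketching matrices at most double the norm of each of their factors. Applying (9) to every factor gives a tensor with the same sketch as $X$ and with $\ell_1$ norm
$$
O\big((nb)^{3/2}(m/\ell)^{3/2}\big)=O(b^3\ell^{23/8}).
$$
This is $o(\|X\|_1)$, since $\|X\|_1=n^2b^3\ge b^3\ell^3$. ∎
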